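\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\v}{\mathbf{v}}
\newcommand{\Laplace}{\triangle}
\newcommand{\vol}{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{A short proof that dividing sets are nodal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lisi proved that a convex surface in a contact 3-manifold has, after an
isotopy, a neighbourhood with contact form $u\,dt-\star du$, where $u$ is a
Laplace eigenfunction on the surface. We give a short proof. The eigenfunction
is an explicit smoothed step function across the dividing set plus a small
correction, and the metric is read off from it.
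\end{abstract}

\maketitle

Answering a question of Komendarczyk \cite{Komendarczyk}, Lisi \cite{Lisi}
showed that the dividing set of any convex surface is the nodal set of a Laplace
eigenfunction, and that this eigenfunction determines the nearby contact
structure. We give a simpler proof of his theorem. Everything below is smooth,
contact structures are co-oriented, and surfaces are closed, as they are in
\cite{Lisi}.

\begin{definition}
A metric $g$ is \emph{adapted} to a contact structure $\xi$ on a 3-manifold if
its Hodge star satisfies $\star_g\alpha=d\alpha$ for some contact form $\alpha$
with kernel $\xi$.
\end{definition}

\begin{definition}[Giroux \cite{Giroux}]
A surface $S\subset(M,\xi)$ is \emph{convex} if it is transverse to a vector
field $\v$, defined near $S$, whose flow preserves $\xi$. Its \emph{dividing
set} is $\Gamma=\{x\in S:\v(x)\in\xi_x\}$.
\end{definition}

Our signs are fixed by $\eta\wedge\star\eta=|\eta|^2\,d\vol$ and
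$\Laplace=\star d\star d$. An unadorned $\star$ is the Hodge star of a surface.

\begin{theorem}[Lisi]\label{T:main}
Let $S$ be a convex surface in a contact 3-manifold $(M,\xi)$. There are a
surface $S'$ isotopic to $S$, a metric $h$ on $S'$ and a function $u$ with
$\Laplace_h u=-u$, such that a neighbourhood of $S'$ is contactomorphic to
\[
\bigl(I\times S',\ \ker(u\,dt-\star du)\bigr),
\]
where $I$ is an open interval and $S'$ corresponds to $t=0$. The translation
invariant metric $g=dt^2+h$ is adapted to this contact structure, and the
isotopy carries $\Gamma$ to $u^{-1}(0)$.
\end{theorem}

The link between eigenfunctions and the forms $u\,dt-\star du$ is due to
Komendarczyk \cite{Komendarczyk}, who treated a connected dividing set by
spectral methods. Lisi takes Stein structures on the two sides of $\Gamma$,
extends their potentials over cylindrical ends, interpolates convexly so that
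the slopes agree, glues the two halves, and composes with a sine. Krauz
\cite{Krauz} gave a quantitative construction on the sphere, using building
blocks and an extension theorem for metrics. In dimension at least three,
Enciso and Peralta-Salas \cite{EPS} prescribe the nodal set of the first
eigenfunction by degenerating the metric outside a product collar.

We keep two ideas from \cite{Lisi}: to choose the area form last, and to combine
a concave profile near $\Gamma$ with superharmonicity away from it. A product
collar carrying a one-variable model is also the starting point of \cite{EPS}.
The simplification is to let the profile become constant, and then to \emph{add}
a small correction in place of gluing. The correction need satisfy no boundary
condition, so there are no ends to construct and no slopes to match.

We use three textbook facts.
\begin{enumerate}
\item[(A)] A convex surface $S$ has a neighbourhood $\R\times S$ in which
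$S=\{0\}\times S$, $\partial_t=\v$ along $S$, and $\xi=\ker(f\,dt+\beta)$ for a
function $f$ and a one-form $\beta$ on $S$
(\cite{Giroux}; see \cite[\S4.6]{Geiges}).
\item[(B)] If $\xi_r$, $r\in[0,1]$, is a path of contact structures on a closed
manifold, there is an isotopy $\psi_r$ with $\psi_0=\mathrm{id}$ and
$(\psi_r)_*\xi_0=\xi_r$ (Gray's theorem, \cite[Theorem 2.2.2]{Geiges}).
\item[(C)] On a closed, connected, oriented Riemannian surface, every function
with integral zero is the Laplacian of a function \cite[Theorem 6.8]{Warner}.
\end{enumerate}
The last of these can be avoided; see Remark \ref{R:noPDE}.

If $0$ is a regular value of $f$ and a function $q$ vanishes on $f^{-1}(0)$,
then $q/f$ extends smoothly across $f^{-1}(0)$. Such quotients will always mean
the extension. Theorem \ref{T:main} reduces to the following statement, which
also shows that every candidate dividing set occurs as a nodal set.

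\begin{proposition}\label{P:main}
Let $S$ be a closed, connected, oriented surface, and let $f:S\to\R$ have $0$ as
a regular value, with $\Gamma=f^{-1}(0)$ non-empty. Then there are a metric $h$
on $S$ and a function $u$ vanishing on $\Gamma$ such that
\[
\Laplace_h u=-u\qquad\text{and}\qquad u/f>0\ \text{ on } S.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}]
Work in the neighbourhood given by (A), with $\alpha_0=f\,dt+\beta$, so that
$\Gamma=f^{-1}(0)$. We have
\begin{equation}\label{E:contact}
\alpha_0\wedge d\alpha_0=dt\wedge(f\,d\beta+\beta\wedge df).
\end{equation}
Thus $f\,d\beta+\beta\wedge df$ is an area form, which we use to orient $S$. In
particular, $0$ is a regular value of $f$. Moreover, $f$ has a zero on each
component of $S$, since otherwise $d(\beta/f)$ would be an exact area form
there. Apply Proposition \ref{P:main} to each component to obtain $h$ and $u$.
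After multiplying $\alpha_0$ by $u/f$, we may assume that $f=u$.

Let $\Omega$ be the area form of $h$, and put $\alpha_1=u\,dt-\star du$ and
$g=dt^2+h$, with volume form $dt\wedge\Omega$. Then $\star_g dt=\Omega$, and
$\star_g\eta=(\star\eta)\wedge dt$ for one-forms $\eta$ on $S$. Since
$\star\star du=-du$ and $d\star du=-u\,\Omega$,
\[
\star_g\alpha_1=u\,\Omega+du\wedge dt=d\alpha_1 .
\]
Hence $\alpha_1\wedge d\alpha_1=(u^2+|du|^2)\,dt\wedge\Omega$. This is positive
because $0$ is a regular value of $u$. So $\alpha_1$ is a contact form and $g$
is adapted to its kernel.

We finish with Giroux's interpolation argument. The forms $\alpha_0$ and
$\alpha_1$ have the same $dt$-coefficient, and for a fixed coefficient
\eqref{E:contact} is linear in $\beta$. Therefore all the forms
$(1-r)\alpha_0+r\alpha_1$, $r\in[0,1]$, are contact. They descend to the closed
manifold $(\R/\Z)\times S$. Apply (B) there, and lift the result to an isotopy
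$\psi_r$ of $\R\times S$ starting at the identity. Then
\[
\psi_1^{-1}:(\R\times S,\ker\alpha_1)\longrightarrow
(\R\times S,\ker\alpha_0)\subset(M,\xi)
\]
is a contactomorphism, and $x\mapsto\psi_r^{-1}(0,x)$ is an isotopy from $S$ to
$S'=\psi_1^{-1}(\{0\}\times S)$. Transporting $h$, $u$ and $g$ by $\psi_1^{-1}$
proves the theorem, with $I=\R$ or any open interval containing $0$.
\end{proof}

It remains to prove Proposition \ref{P:main}.

\section*{Proof of Proposition \ref{P:main}}

We first show that it suffices to control the sign of the Laplacian, and then
construct a function with the right sign.

\begin{lemma}\label{L:sign}
For $S$ and $f$ as in Proposition \ref{P:main}, there are a metric $h_0$, with
Laplacian $\Laplace_0$, and a function $u$ such that $u$ and $\Laplace_0u$
vanish on $\Gamma$, and
\[
u/f>0,\qquad -\Laplace_0u/f>0\qquad\text{on } S.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P:main}]
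The ratio $\rho=(-\Laplace_0u/f)\big/(u/f)$ is smooth and positive, and
$\Laplace_0u=-\rho u$. Set $h=\rho h_0$. In dimension two,
$\Laplace_h=\rho^{-1}\Laplace_0$, so $\Laplace_hu=-u$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:sign}]
Multiply $f$ by a large constant, so that it has no critical points in
$\{|f|\le1\}$. This set is then a collar $[-1,1]\times\Gamma$ with first
coordinate $f$. Let $h_0$ be any metric equal to $df^2+d\theta^2$ on the collar,
where $d\theta^2$ is a metric on $\Gamma$. Put $K=\{|f|\ge\frac12\}$.

\emph{The step.} Let $b(s)=e^{-1/(1-s^2)}$ for $|s|<1$ and $b(s)=0$ otherwise,
and define
\[
v=\int_0^{f}b(s)\,ds .
\]
Then $v/f=\int_0^1b(\tau f)\,d\tau>0$. On the collar $\Laplace_0v=b'(f)$, and
outside it $v$ is locally constant. Hence
\begin{equation}\label{E:step}
-\frac{\Laplace_0v}{f}=
\begin{cases}
2b(f)/(1-f^2)^2>0&\text{where }|f|<1,\\
0&\text{elsewhere.}
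\end{cases}
\end{equation}

\emph{The correction.} Subtract from $f$ a multiple of a bump function supported
in the non-empty open set $S\setminus K$, so that the result has integral zero.
By (C), there is then a function $w_0$ with $-\Laplace_0w_0=f$ on $K$. Let
$w=\chi w_0$, where the cut-off $\chi$ equals $0$ near $\Gamma$ and $1$ near
$K$. The functions $w/f$ and $\Laplace_0w/f$ are smooth on $S$, and
\begin{equation}\label{E:correction}
-\frac{\Laplace_0w}{f}>0\quad\text{on }K.
\end{equation}

\emph{The sum.} Take $u=v+\epsilon w$ with $\epsilon>0$. Both $u$ and
$\Laplace_0u$ vanish on $\Gamma$. By compactness, $u/f>0$ on $S$ for small
$\epsilon$. On $K$, we have $-\Laplace_0u/f>0$ for every $\epsilon>0$, by
\eqref{E:step} and \eqref{E:correction}. On the compact set $\{|f|\le\frac12\}$,
the function \eqref{E:step} has a positive minimum, so $-\Laplace_0u/f>0$ there
too once $\epsilon$ is small.
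\end{proof}

This completes the proof of Theorem \ref{T:main}. The following remarks are not
needed for it.

\begin{remark}\label{R:noPDE}
The classical exponential trick produces $w$ without solving any equation. Take
a Morse function $m$ on $S$, and move its finitely many critical points into
$S\setminus K$ by a diffeomorphism. For large $\lambda$,
\[
\Laplace_0e^{\lambda m}
=e^{\lambda m}\bigl(\lambda^2|dm|^2+\lambda\Laplace_0m\bigr)>0
\quad\text{on }K.
\]
So $w=-\chi\operatorname{sign}(f)\,e^{\lambda m}$ vanishes near $\Gamma$ and
satisfies \eqref{E:correction}.
\end{remark}

\begin{remark}
The conformal class of $h$ may be prescribed. (Compare \cite{EPSS}, which treats
first eigenfunctions in dimension at least three.) Let $h_0$ be arbitrary.
Replace $f$ by $fe^{-af}$, where $a=\Laplace_0f/\bigl(2f^2+2|df|^2\bigr)$. On
$\Gamma$, the Laplacian of the new function is $\Laplace_0f-2a|df|^2=0$. So we
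may assume $\Laplace_0f=kf$ with $k$ smooth. Multiplying $f$ by a large constant
leaves $k$ unchanged and arranges that $2|df|^2>k$ on $\{|f|\le1\}$. Where
$|f|<1$, we then have
\[
-\frac{\Laplace_0v}{f}=b(f)\Bigl(\frac{2|df|^2}{(1-f^2)^2}-k\Bigr)>0 .
\]
This replaces \eqref{E:step}, and the rest of the proof is unchanged.
\end{remark}

\begin{remark}
After shrinking $I$, the metric $g$ extends to an adapted metric on all of $M$.
Indeed, for a contact form $\alpha$, the equation $\star_g\alpha=d\alpha$ says
exactly that the Reeb field $R$ is orthogonal to $\xi$ and that the area form of
$g|_\xi$ is $|R|\,d\alpha|_\xi$. Its solutions $g$ therefore correspond
bijectively to inner products on $\xi$. Both the contact form $\alpha_1$ and the
inner product $g|_\xi$ extend to $M$ by a partition of unity.
\end{remark}

\begin{thebibliography}{9}

\bibitem{EPS}
A.~Enciso and D.~Peralta-Salas,
\emph{Eigenfunctions with prescribed nodal sets},
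J. Differential Geom. \textbf{101} (2015), 197--211.

\bibitem{EPSS}
A.~Enciso, D.~Peralta-Salas and S.~Steinerberger,
\emph{Prescribing the nodal set of the first eigenfunction in each conformal
class}, Int. Math. Res. Not. IMRN (2017), 3322--3349.

\bibitem{Geiges}
H.~Geiges,
\emph{An introduction to contact topology},
Cambridge Studies in Advanced Mathematics 109, Cambridge University Press, 2008.

\bibitem{Giroux}
E.~Giroux,
\emph{Convexit\'e en topologie de contact},
Comment. Math. Helv. \textbf{66} (1991), 637--677.

\bibitem{Komendarczyk}
R.~Komendarczyk,
\emph{On the contact geometry of nodal sets},
Trans. Amer. Math. Soc. \textbf{358} (2006), 2399--2413.

\bibitem{Krauz}
Y.~Krauz,
\emph{Constructing Riemannian metrics with prescribed nodal sets for Laplacian
eigenfunctions}, arXiv:2501.06352.

\bibitem{Lisi}
S.~T. Lisi,
\emph{Dividing sets as nodal sets of an eigenfunction of the Laplacian},
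Algebr. Geom. Topol. \textbf{11} (2011), 1435--1443; arXiv:1004.0238.

\bibitem{Warner}
F.~W. Warner,
\emph{Foundations of differentiable manifolds and Lie groups},
Graduate Texts in Mathematics 94, Springer, 1983.

\end{thebibliography}

\end{document}
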